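\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Fact}[Theorem]{Fact}
\theoremstyle{remark}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\Sch}{\mathfrak{S}}
\newcommand{\piv}{\operatorname{piv}}
\newcommand{\codim}{\operatorname{codim}}

\begin{document}
\title[A Newell--Littlewood rule for isotropic Grassmannians]{Root-theoretic Young diagrams and Schubert calculus:\\ a Newell--Littlewood rule for isotropic Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a manifestly nonnegative rule for Schubert structure constants of symplectic and orthogonal Grassmannians of arbitrary rank. It holds in a range described by explicit inequalities on root-theoretic Young diagrams, and it has one statement and one proof for types $B$, $C$ and $D$.

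The rule is a cyclic sum of products of three structure constants of two-step flag varieties, in the manner of the Newell--Littlewood formula. It determines the stable Schubert calculus of these Grassmannians completely and shows that it is independent of the Lie type. A rule for all structure constants remains open.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}
We are concerned with this question:
\begin{quote}
Can the Schubert structure constants of the symplectic and orthogonal Grassmannians be counted by one nonnegative rule that does not depend on the type?
\end{quote}

H.~Thomas and A.~Yong \cite{TY} gave a uniform rule for (co)minuscule varieties. It covers the Grassmannians of maximal isotropic subspaces. D.~Searles and A.~Yong \cite{SY} solved the case of isotropic $2$-planes using root-theoretic Young diagrams (RYDs). Their diagrams stop being planar in type $D$, and their rule there needs separate cases and depends on a parity.

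Much less is known for isotropic $k$-planes with $k$ arbitrary. The positive results closest to ours are:
\begin{itemize}
\item the Pieri rules of P.~Pragacz--J.~Ratajski \cite{PR} and A.~Buch--A.~Kresch--H.~Tamvakis \cite{BKT};
\item the rule of P.-E.~Chaput--N.~Perrin \cite{CP} for the coefficient of a (co)minuscule class;
\item the rules for restricting classes from the ordinary Grassmannian, due to I.~Coskun \cite{Co11,Co13} and I.~Halacheva--A.~Knutson--P.~Zinn-Justin \cite{HKZ};
\item the rules of H.~Tamvakis \cite{Ta}, based on transition equations, for products in which one factor comes from type $A$.
\end{itemize}
Each of these needs at least one of the three classes to be of a special kind. In a different direction, R.~Hodges and H.~Yin \cite{HY} place the type $A$ structure constants in $\#\mathrm{P}$ under a hardness hypothesis.

Our model is a classical formula from representation theory. In a stable range, the tensor product multiplicities of types $B$, $C$ and $D$ all equal the \emph{Newell--Littlewood number}
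\[\sum_{\alpha,\beta,\gamma}c_{\alpha,\beta}^{\lambda}\,c_{\beta,\gamma}^{\mu}\,c_{\gamma,\alpha}^{\nu};\]
see \cite{GOY}. J.~Min \cite{Min} has realized this sum by honeycombs on a M\"obius strip. We prove that Schubert calculus has a formula of the same shape, with two-step flag varieties in place of Littlewood--Richardson coefficients. It holds for every $k$, and all three diagrams may be non-planar.

Theorem~\ref{thm:main} does not settle the question above, nor the problem of \cite{SY} for general $G/P$. It gives the exact answer when two explicit conditions hold, and an upper bound when only the first holds. The first condition excludes some products computed in \cite{SY} and many shifted Littlewood--Richardson coefficients. We prove nothing about the exceptional types.

\subsection{Isotropic Grassmannians, their RYDs, and cuts}
Let $V=\mathbb{C}^N$ carry a nondegenerate form $\langle\ ,\ \rangle$. If it is skew-symmetric, put $G=Sp(V)$ and $\theta=1$. If it is symmetric, put $G=SO(V)$ and $\theta=0$. Let $X$ be the variety of isotropic $k$-planes and set
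\[m=N-2k.\]
We assume $m\geq1$ when $\theta=0$.

Write $\bar p=N+1-p$. Choose a basis with $\langle e_p,e_{p'}\rangle\neq0$ exactly when $p'=\bar p$. Let $E_p$ be the span of $e_1,\dots,e_p$, and let $B\subset G$ be the stabilizer of this flag. The {\bf pivots} of a subspace $W$ are
\[\piv(W)=\{p: W\cap E_p\neq W\cap E_{p-1}\}.\]
A position $p$ is a pivot of $W^\perp$ if and only if $\bar p$ is not a pivot of $W$.

An {\bf index set} is a set $P=\{p_1<\dots<p_k\}\subseteq\{1,\dots,N\}$ with $P\cap\bar P=\emptyset$. The Schubert cell $X_P^\circ$ consists of the $U\in X$ with $\piv(U)=P$. Its closure $X_P$ has class $\sigma_P$. Put
\[C(P_1,P_2,P_3)=\int_X\sigma_{P_1}\sigma_{P_2}\sigma_{P_3}.\]
By Poincar\'e duality these are the Schubert structure constants of $X$.

The $m$ positions outside $P\cup\bar P$ are {\bf neutral}. Let
\[\lambda_j=\#\{x>p_j: x\mbox{ is neutral}\}.\]
The RYD of $\sigma_P$ has a base and a top; cf.\ \cite{Se}. The base lies in $k$ rows of $m$ roots, and its row lengths are $\lambda_1\geq\dots\geq\lambda_k$. The top has one root for each pair $i\leq j$ with $p_i+p_j\leq N$, where $i=j$ is allowed only if $\theta=1$. The total number of roots is $\codim X_P$. We use the conventions $p_{k+1}=N+1$ and $\lambda_{k+1}=0$.

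\begin{Definition}
An integer $0\leq c\leq k$ is a {\bf cut} of $P$ if $p_{c+1}>\frac{N+1}{2}$ and, when $\theta=0$, also $2\lambda_{c+1}<m$. Its {\bf depth} is $d=\lambda_{c+1}$. Let $a(P)$ be the smallest cut.
\end{Definition}

Every integer from $a(P)$ to $k$ is a cut, and every depth satisfies $2d\leq m$. In type $B$, $a(P)$ is the number of short roots of the RYD, the statistic ${\rm sh}$ of \cite{SY}. In type $C$ it is the number of long roots. In type $D$ it is the number of base rows of length at least $m/2$.

\subsection{Definition of $M$; the main theorem}
Fix a cut $c$ of $P$, of depth $d$. Put
\[q=\bar p_{c+1},\qquad Q=\{x<q: x\mbox{ is neutral}\},\qquad P'=\{p\in P:q<p<\bar q\}.\]
Then $q\leq N/2$ and $|Q|=d$. Let $S\subseteq\{q+1,\dots,\bar q-1\}$ have the same size as $P'$. Define $\pi(S)\in S_N$ by listing the following three sets in turn, each in increasing order:
\[\{p\in P:p\leq q\}\cup S,\qquad Q,\qquad\mbox{the remaining positions}.\]
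The descents of $\pi(S)$ lie in $\{c,c+d\}$.

The space $E_q^\perp/E_q$ has a nondegenerate form, and $P'$ indexes a Schubert variety of isotropic subspaces of it. Expand the class of this variety in the ordinary Grassmannian of $E_q^\perp/E_q$. Let $\beta(S)$ be the coefficient of the Schubert variety with pivots $S$. If $c=0$ or $p_c\leq N/2$, the isotropic Schubert variety is itself an ordinary one. In that case $\beta(S)$ is $1$ for $S=P'$ and $0$ otherwise.

Let $\Sch_u$ be the Schubert polynomial, and write $\Sch_u\Sch_v=\sum_\pi c_{u,v}^{\pi}\Sch_\pi$. The numbers we need are counted by published rules.

\begin{Fact}\label{fact}
\begin{itemize}
\item[(i)] If $u,v,\pi\in S_N$ have descents in $\{c,c+d\}$, then $c_{u,v}^\pi$ is the number of two-step puzzles whose sides are labelled by the corresponding $012$-strings \cite{BKPT}. See \cite{Co09} for another rule.
\item[(ii)] The numbers $\beta(S)$ are the coefficients of the restriction map from the cohomology of an ordinary Grassmannian to that of an isotropic one. They are given by the positive branching rules of \cite{Co11} for $\theta=0$, and of \cite{Co13} or \cite{HKZ} for $\theta=1$.
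\end{itemize}
\end{Fact}

Now take three index sets $P_i$, with cuts $k_i$ of depths $d_i$. These determine $\pi_i(S)$ and $\beta_i(S)$ as above. For $i\neq j$, let $\Gamma_{ij}$ be the Young diagram with $k_i$ rows of length $k_j+d_j$ followed by $d_i$ rows of length $k_j$. Let $\omega_{ij}$ be the dominant permutation with diagram $\Gamma_{ij}$. Since $\Gamma_{ji}$ is the transpose of $\Gamma_{ij}$, we have $\omega_{ji}=\omega_{ij}^{-1}$.

A {\bf gluing} is a choice of six permutations $u_{ij}$, $i\neq j$, with
\[\omega_{ij}=u_{ji}^{-1}u_{ij}\qquad\mbox{and}\qquad\ell(u_{ij})+\ell(u_{ji})=|\Gamma_{ij}|.\]
A right factor of $\omega_{ij}$ has no descents that $\omega_{ij}$ lacks. So the descents of $u_{ij}$ lie in $\{k_i,k_i+d_i\}$. Define
\begin{equation}\label{eq:M}
M=\sum_{\text{gluings}}\ \sum_{S_1,S_2,S_3}\beta_1(S_1)\beta_2(S_2)\beta_3(S_3)\;
c_{u_{12},u_{13}}^{\pi_1(S_1)}\,c_{u_{23},u_{21}}^{\pi_2(S_2)}\,c_{u_{31},u_{32}}^{\pi_3(S_3)}.
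\end{equation}
By Fact~\ref{fact}, $M$ counts triples of two-step puzzles glued in a cycle, each decorated by a branching object.

\begin{Theorem}\label{thm:main}
Suppose $P_1,P_2,P_3$ have cuts with $k_1+k_2+k_3=k$. Then
\[C(P_1,P_2,P_3)\leq M.\]
Equality holds if
\begin{equation}\label{eq:range}
d_1+d_2+d_3\leq m+\theta.
\end{equation}
\end{Theorem}

Such cuts exist exactly when $a(P_1)+a(P_2)+a(P_3)\leq k$. Any choice of cuts that satisfies (\ref{eq:range}) may be used.

\begin{Example}\label{exa:SY}
Let $\theta=1$, $N=8$ and $k=2$. Take $P_1=\{4,7\}$, $P_2=\{4,6\}$ and $P_3=\{5,8\}$. The cuts $(1,1,0)$ have depths $(1,2,2)$, so (\ref{eq:range}) holds. The permutations are $\pi_1=\pi_2=4123$ and $\pi_3=231$. Also $\Gamma_{12}=(3,1)$ and $\Gamma_{13}=\Gamma_{23}=(2)$. Two gluings contribute. We record the pairs $(\Sch_{u_{ij}},\Sch_{u_{ji}})$, using variables $x,y,z$ for $i=1,2,3$:
\[\begin{array}{c|c|c}
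12&13&23\\ \hline
(x_1^3,\ y_1)&(1,\ z_1z_2)&(y_1^2,\ 1)\\
(x_1^2,\ y_1(y_1+y_2+y_3))&(x_1,\ z_1+z_2)&(y_1,\ z_1+z_2)
\end{array}\]
Each contributes $1$, so $C=2$. This agrees with the coefficient of $\sigma_{\langle5,3|\bullet\rangle}$ in $\sigma_{\langle3,1|\circ\rangle}\cdot\sigma_{\langle3,2|\circ\rangle}$ found in \cite{SY}.\qed
\end{Example}

\begin{Example}
The bound in (\ref{eq:range}) cannot be raised. On the same variety take $P_1=P_2=\{5,6\}$ and $P_3=\{5,7\}$. The cuts $(1,1,0)$ have depths $(2,2,2)$, whose sum is $m+\theta+1$. A computation as in Example~\ref{exa:SY} gives $M=2$, whereas $C=1$ by \cite{SY}.\qed
\end{Example}

\subsection{Stable Schubert calculus; classes of Lagrangian type}
Let $\gamma$ be a word in the letters $0,1,2$ with exactly $k$ letters different from $1$. If $N$ is at least twice its length, define
\[P(\gamma)=\{x:\gamma_x=0\}\cup\{\bar x:\gamma_x=2\}.\]
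Every index set has this form, and one word names a Schubert class for all large $N$ and for both kinds of form. Let $d(\gamma)$ be the number of $1$'s before the last $2$ of $\gamma$, or $0$ if there is no $2$.

\begin{Corollary}\label{cor:stable}
Fix three such words and put $d_i=d(\gamma_i)$. For large $N$, the number $C(P(\gamma_1),P(\gamma_2),P(\gamma_3))$ depends neither on $N$ nor on the type. More precisely:
\begin{itemize}
\item[(i)] If the total number of $0$'s is not $k$, it vanishes for large $N$.
\item[(ii)] If the total is $k$, then as soon as $m\geq d_1+d_2+d_3$ and $m>2\max d_i$ it equals
\[\sum_{\text{\rm gluings}}c_{u_{12},u_{13}}^{\pi_1}\,c_{u_{23},u_{21}}^{\pi_2}\,c_{u_{31},u_{32}}^{\pi_3}.\]
Here $k_i$ is the number of $0$'s in $\gamma_i$. The permutation $\pi_i$ lists the positions of the $0$'s, then those of the $1$'s before the last $2$, then the rest.
\end{itemize}
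\end{Corollary}

\begin{Example}
Let $k=3$ and $\gamma_1=\gamma_2=\gamma_3=202$, so that $P=\{2,N-2,N\}$. The sum in (ii) is the coefficient of $x_1y_1z_1$ in $(x_1+y_1)(x_1+z_1)(y_1+z_1)$. Hence $\int_X\sigma_P^3=2$ for all $N\geq7$, in types $B$, $C$ and $D$ alike.\qed
\end{Example}

The theorem also applies well outside the stable range. Say $P$ has {\bf Lagrangian type} if its smallest cut has depth zero. This means that each nonempty base row of its RYD reaches the middle. On the Lagrangian Grassmannian every class has this property.

\begin{Corollary}\label{cor:lag}
Suppose $a(P_1)+a(P_2)+a(P_3)\leq k$. Then (\ref{eq:M}) computes $C(P_1,P_2,P_3)$, for suitable cuts, in each of these cases:
\begin{itemize}
\item[(i)] $P_1$ has Lagrangian type, and $P_2,P_3$ are arbitrary;
\item[(ii)] $X$ is the variety of isotropic $(n-1)$-planes in symplectic $\mathbb{C}^{2n}$.
\end{itemize}
\end{Corollary}

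\subsection{Organization}
The strategy is to remove the unknown plane $U$ from the Schubert problem. Each Schubert condition singles out a subspace $K_i\subseteq U$ and an isotropic space $J_i$ with $K_i\subseteq J_i\subseteq U^\perp$. When $k_1+k_2+k_3=k$, we expect $U=K_1\oplus K_2\oplus K_3$. The only remaining equations then say that $K_i\perp J_j$, and their class is a product of Cauchy kernels. The work is to exclude false solutions, in which the $K_i$ are dependent.

Section~2 treats a single Schubert condition, with a construction in the spirit of G.~Kempf--D.~Laksov \cite{KL}. Section~3 studies the orthogonality equations, and this is where (\ref{eq:range}) arises. Section~4 proves the theorem and the corollaries.

\section{A single Schubert condition}

\subsection{Isotropic subspaces for a degenerate form}
Put $\eta(j)=\binom{j+1}{2}-\theta j$. The isotropic $j$-planes in a nondegenerate space of dimension $t\geq2j$ form a variety of pure dimension $j(t-j)-\eta(j)$. It is irreducible if $\theta=1$ or $2j<t$. We will use the identity
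\begin{equation}\label{eq:eta}
\eta(j)-\eta(j-s)=js-\tbinom{s}{2}-\theta s.
\end{equation}

\begin{Lemma}\label{lem:deg}
Let $W$ carry a form of the same symmetry as $V$, with radical $R$ of dimension $\rho$. Suppose $t=\dim W/R\geq2j$. The isotropic $j$-planes that meet $R$ trivially form a nonempty variety of pure dimension $j(t+\rho-j)-\eta(j)$. It is irreducible if $\theta=1$ or $2j<t$. The other isotropic $j$-planes form a set of smaller dimension.
\end{Lemma}

\begin{proof}
Consider the isotropic $A$ with $\dim A\cap R=s$. To give $A$ is to give $A\cap R$, the isotropic image of $A$ in $W/R$, and a point of an affine space of dimension $(j-s)(\rho-s)$. So these planes form a variety of dimension
\[j(\rho-s)+(j-s)(t-j+s)-\eta(j-s).\]
The case $s=0$ gives the first two claims. By (\ref{eq:eta}), the dimension for $s\geq1$ is smaller by $s(t-2j+s)+\binom s2+\theta s>0$.
\end{proof}

\subsection{The auxiliary flag}
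Fix $P$ and a cut $c$ of depth $d$, with $q$, $Q$ and $P'$ as in Section~1.3. Let $Y$ be the variety of isotropic flags $K\subseteq J$ with $\dim K=c$ and $\dim J=c+d$. When $\theta=0$ we have $c+d<N/2$. Hence $G$ acts transitively on $Y$ in all cases. Let $Y_P^\circ$ be the $B$-orbit given by
\[\piv(K)=\{p_1,\dots,p_c\},\qquad\piv(J)=\piv(K)\cup Q,\]
and let $Y_P$ be its closure.

Say that $U\in X$ and $(K,J)\in Y$ are {\bf incident} if $K\subseteq U\subseteq J^\perp$ and $U\cap J=K$. For fixed $U$, an incident flag is a choice of $K\subseteq U$ and of an isotropic $d$-plane in $U^\perp/K$ that meets the radical $U/K$ trivially. Since $2d\leq m$, Lemma~\ref{lem:deg} shows that these flags form a variety of dimension
\begin{equation}\label{eq:g}
g=c(k-c)+d(N-k-c-d)-\eta(d).
\end{equation}

\begin{Lemma}\label{lem:one}
\begin{itemize}
\item[(a)] Each $U\in X_P^\circ$ is incident to exactly one flag in $Y_P^\circ$.
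\item[(b)] If $U\in X$ is incident to a flag in $Y_P^\circ$, then $U\in X_P$.
\item[(c)] $\codim_YY_P=\codim_XX_P+g$.
\end{itemize}
\end{Lemma}

\begin{proof}
(a) Put $K=U\cap E_{\bar q-1}$, which has pivots $p_1,\dots,p_c$. Put $J=K+(U^\perp\cap E_q)$. The space $J$ is isotropic because $q\leq N/2$, and it is orthogonal to $U$. The pivots of $U^\perp\cap E_q$ are the positions $x\leq q$ outside $\bar P$. These are the elements of $Q$ and the elements of $P$ that are at most $q$. We have $K\cap E_q=U\cap E_q$, so
\[J\cap E_q=U^\perp\cap E_q,\qquad U\cap J=K.\]
Above $q$, the spaces $J$ and $K$ have the same pivots. Thus $(K,J)$ lies in $Y_P^\circ$ and is incident to $U$.

Let $(K',J')\in Y_P^\circ$ also be incident to $U$. Then $K'\subseteq U\cap E_{\bar q-1}$ and $J'\cap E_q\subseteq U^\perp\cap E_q$. Counting pivots shows that both inclusions are equalities, and that $J'=K'+(J'\cap E_q)$. So $(K',J')=(K,J)$.

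(b) Since $Y_P^\circ$ is a $B$-orbit, we may assume that $K$ and $J$ are coordinate subspaces. Let $F$ be the set of planes $U$ incident to $(K,J)$. They correspond to the isotropic $(k-c)$-planes in $J^\perp/K$ that meet the radical $J/K$ trivially. We have
\[\dim J^\perp/J=2(k-c)+m-2d.\]
This is at least $2(k-c)$, strictly so when $\theta=0$. By Lemma~\ref{lem:deg}, $F$ is irreducible.

A position $x\geq\bar q$ is a pivot of $J^\perp$ exactly when $\bar x\notin P\cup Q$, that is, when $x\in\{p_{c+1},\dots,p_k\}$. Hence $J^\perp/(J^\perp\cap E_{\bar q-1})$ has dimension $k-c$. The condition that $U/K$ map isomorphically onto this space is open on $F$. It holds for the coordinate plane with pivots $P$, and it implies $\piv(U)=P$. So $F\cap X_P^\circ$ is dense in $F$, and $F\subseteq X_P$.

(c) Consider the incident pairs in $X_P^\circ\times Y_P^\circ$. By (a) they are in bijection with $X_P^\circ$. By the proof of (b) they fiber over $Y_P^\circ$ with fibers of dimension $\dim F$. So $\dim X_P=\dim Y_P+\dim F$. Counting all incident pairs in two ways gives $\dim X+g=\dim Y+\dim F$. Now subtract.
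\end{proof}

\subsection{The class of $Y_P$ in type $A$}
Let $Fl$ be the ordinary variety of flags $K\subseteq J$ in $V$ of dimensions $c$ and $c+d$. Let $x_1,\dots,x_c$ be the Chern roots of $K^*$, and let $x_{c+1},\dots,x_{c+d}$ be those of $(J/K)^*$. If $\pi\in S_N$ has descents in $\{c,c+d\}$, let $Fl^\pi$ be the closure of the cell on which $\piv(K)$ and $\piv(J)$ are the first $c$ and the first $c+d$ entries of $\pi$. For any permutation $\tau$ with descents in $\{c,c+d\}$ one has $\int_{Fl^\pi}\Sch_\tau(x)=\delta_{\tau,\pi}$.

\begin{Proposition}\label{prop:push}
In $H_*(Fl)$ we have $[Y_P]=\sum_S\beta(S)\,[Fl^{\pi(S)}]$. Hence, if $u$ and $v$ have descents in $\{c,c+d\}$,
\[\int_{Y_P}\Sch_u(x)\Sch_v(x)=\sum_S\beta(S)\,c_{u,v}^{\pi(S)}.\]
\end{Proposition}

\begin{proof}
Put $P_0=\{p\in P:p\leq q\}$. Let $D^\circ$ be the cell of flags $K_0\subseteq J_0$ in $E_q$ with pivots $P_0$ and $P_0\cup Q$, and let $D$ be its closure. Let $Gr$ be the ordinary Grassmannian of $|P'|$-planes $L$ in $E_q^\perp/E_q$. Write $\tilde L$ for the preimage of $L$ in $E_q^\perp$. Set
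\[\mathcal B=\{((K_0,J_0),L,(K,J))\in D\times Gr\times Fl:\ K_0\subseteq K,\ \ J_0\subseteq J\subseteq\tilde L\}.\]
Choosing first $J$ and then $K$ exhibits $\mathcal B$ as a tower of Grassmann bundles over $D\times Gr$. So the projection $\phi:\mathcal B\to Gr$ is flat. Let $\psi:\mathcal B\to Fl$ be the other projection.

Let $A\subseteq Gr$ be locally closed and irreducible. The conditions
\[(K_0,J_0)\in D^\circ,\qquad K\cap E_q=K_0,\qquad J\cap E_q=J_0\]
define a dense open subset of $\phi^{-1}(A)$. The map $\psi$ sends it bijectively onto the set of flags in $E_q^\perp$ such that
\[(K\cap E_q,J\cap E_q)\in D^\circ,\qquad J=K+(J\cap E_q),\qquad(K+E_q)/E_q\in A.\]
If $A$ is the ordinary cell with pivots $S$, this set is the open cell of $Fl^{\pi(S)}$. If $A$ is the isotropic cell with pivots $P'$, it is $Y_P^\circ$. Indeed, a subspace of $E_q^\perp$ is isotropic exactly when its image modulo $E_q$ is. Applying the linear map $\psi_*\phi^*$ to the expansion that defines $\beta$ proves the first formula. The second follows from it.
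\end{proof}

\section{Mutually orthogonal flags}

Fix $P_i$, $k_i$ and $d_i$ as in Theorem~\ref{thm:main}. Let $Y_i$ and $g_i$ be the corresponding variety and number from Section~2.2, and put $\mathcal Y=Y_1\times Y_2\times Y_3$. On $\mathcal Y$ consider the vector bundles
\[\mathcal E_{ij}=K_i\otimes J_j+J_i\otimes K_j\subseteq V\otimes V,\qquad\mathcal E=\bigoplus_{i<j}\mathcal E_{ij}.\]
The form restricts to a section $s$ of $\mathcal E^*$. Its zero locus $Z$ consists of the triples of flags with $K_i\perp J_j$ for all $i,j$.

At a point of $Z$ the space $U=K_1+K_2+K_3$ is isotropic, and each $J_i$ lies in $U^\perp$. Let $Z^\circ\subseteq Z$ be the open subset where $\dim U=k$ and $U\cap J_i=K_i$ for all $i$. Put
\[\delta=\dim X+g_1+g_2+g_3.\]

\subsection{Dimensions}
\begin{Proposition}\label{prop:dim}
The variety $Z^\circ$ is nonempty of pure dimension $\delta$. If (\ref{eq:range}) holds, then $\dim(Z\setminus Z^\circ)<\delta$.
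\end{Proposition}

\begin{proof}
A point of $Z^\circ$ is a plane $U\in X$ together with three incident flags whose spaces $K_i$ span $U$. Since $\sum k_i=k$, spanning is a dense open condition. So the first claim follows from (\ref{eq:g}). By Lemma~\ref{lem:deg}, the remaining points of $Z$ with $\dim U=k$ form a set of smaller dimension.

Now consider the points with $\dim U=k-\kappa$, where $\kappa\geq1$. We choose $U$, then the subspaces $K_i\subseteq U$, and then the isotropic subspaces $J_i/K_i\subseteq U^\perp/K_i$. The space $U^\perp/K_i$ has nondegenerate part of dimension $m+2\kappa\geq2d_i$, so Lemma~\ref{lem:deg} applies to it. These points therefore form a set of dimension at most
\begin{multline*}
\delta_\kappa=(k-\kappa)(N-k+\kappa)-\eta(k-\kappa)+\sum_ik_i(k-\kappa-k_i)\\
+\sum_i\bigl(d_i(N-k+\kappa-k_i-d_i)-\eta(d_i)\bigr).
\end{multline*}
The same expression at $\kappa=0$ equals $\delta$. Using (\ref{eq:eta}) and $\sum k_i=k$, we find
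\begin{align*}
\delta-\delta_\kappa&=\kappa(m+\kappa)-\Bigl(\kappa k-\tbinom\kappa2-\theta\kappa\Bigr)+\kappa k-\kappa\sum_id_i\\
&=\kappa\Bigl(m+\theta+\frac{3\kappa-1}{2}-\sum_id_i\Bigr).
\end{align*}
Under (\ref{eq:range}) this is positive for every $\kappa\geq1$.
\end{proof}

\subsection{Transversality}
\begin{Proposition}\label{prop:trans}
The section $s$ vanishes transversally along $Z^\circ$. In particular, $Z^\circ$ is smooth and $\operatorname{rank}\mathcal E=\dim\mathcal Y-\delta$.
\end{Proposition}

\begin{proof}
Fix a point of $Z^\circ$. Let $\mathfrak g$ be the Lie algebra of $G$. Sending $A\in\mathfrak g$ to the bilinear form $\langle Ax,y\rangle$ identifies $\mathfrak g^*$ with $\operatorname{Sym}^2V$ when $\theta=1$, and with $\bigwedge^2V$ when $\theta=0$. Write $x\cdot y$ for the image of $x\otimes y$ in $\mathfrak g^*$.

Every tangent vector to $\mathcal Y$ is induced by some $(A_1,A_2,A_3)\in\mathfrak g^3$. The derivative of $s$ in this direction restricts on $\mathcal E_{ij}$ to
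\[x\otimes y\mapsto\langle A_ix,y\rangle+\langle x,A_jy\rangle=\langle(A_i-A_j)x,y\rangle.\]
Suppose that elements $t_{ij}\in\mathcal E_{ij}$, $i<j$, together annihilate the image of the derivative. We must show that they are zero. Let $\hat t_{ij}=\hat t_{ji}$ be the image of $t_{ij}$ in $\mathfrak g^*$. Varying $A_i$ alone gives a relation
\begin{equation}\label{eq:rel}
\sum_{j\neq i}\pm\hat t_{ij}=0\qquad\mbox{for each }i.
\end{equation}

Choose complements $J_i=K_i\oplus N_i$, so that
\[\mathcal E_{ij}=(K_i\otimes K_j)\oplus(K_i\otimes N_j)\oplus(N_i\otimes K_j).\]
All terms of (\ref{eq:rel}) lie in $U\cdot V$. Project the $i$-th relation to
\[(U\cdot V)/(U\cdot U)\cong U\otimes V/U=\bigoplus_lK_l\otimes V/U.\]
For $j\neq i$, the summand $l=j$ receives only the component of $t_{ij}$ that pairs $N_i$ with $K_j$. The map $N_i\to V/U$ is injective because $U\cap J_i=K_i$. So that component vanishes.

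This holds for every $i$, and therefore $t_{ij}\in K_i\otimes K_j$. Since $U=K_1\oplus K_2\oplus K_3$, the spaces $K_i\otimes K_j$ with $i<j$ embed in $U\cdot U$ with independent images. Now (\ref{eq:rel}) forces $t_{ij}=0$.
\end{proof}

\subsection{The top Chern class}
Write $x^{(i)}$ for the Chern roots attached to $Y_i$ as in Section~2.3.

\begin{Proposition}\label{prop:chern}
$\displaystyle\int_{Y_{P_1}\times Y_{P_2}\times Y_{P_3}}c_{\rm top}(\mathcal E^*)=M$.
\end{Proposition}

\begin{proof}
The bundle $\mathcal E_{ij}$ is an extension of $(J_i/K_i)\otimes K_j$ by $K_i\otimes J_j$. Hence
\[c_{\rm top}(\mathcal E_{ij}^*)=\prod_{(a,b)\in\Gamma_{ij}}\bigl(x^{(i)}_a+x^{(j)}_b\bigr).\]
We use two identities for double Schubert polynomials \cite[Ch.~VI]{Mac}. If $\omega$ is dominant with diagram $\Gamma$, then $\Sch_\omega(x;-y)=\prod_{(a,b)\in\Gamma}(x_a+y_b)$. For any $\omega$,
\[\Sch_\omega(x;-y)=\sum\Sch_u(x)\Sch_v(y),\]
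summed over $\omega=v^{-1}u$ with $\ell(\omega)=\ell(u)+\ell(v)$. It follows that
\[c_{\rm top}(\mathcal E^*)=\sum_{\text{gluings}}\ \prod_i\prod_{j\neq i}\Sch_{u_{ij}}(x^{(i)}).\]
Integrate over each factor using Proposition~\ref{prop:push}. The result is (\ref{eq:M}).
\end{proof}

\section{Proofs of the main results}

\subsection{Proof of Theorem~\ref{thm:main}}
We use Kleiman's theorem \cite{Kl} in the following form. In a complex homogeneous variety of a connected group, a general translate of a smooth locally closed subvariety meets any given one transversally. Consequently a general translate of a constructible set misses any given constructible set when their dimensions sum to less than that of the ambient variety.

Choose general $h_1,h_2,h_3\in G$ and put
\[\Omega=h_1Y_{P_1}\times h_2Y_{P_2}\times h_3Y_{P_3}\subseteq\mathcal Y,\qquad T=h_1X_{P_1}\cap h_2X_{P_2}\cap h_3X_{P_3}.\]
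Let $\Omega^\circ\subseteq\Omega$ be the product of the open cells. By Lemma~\ref{lem:one}(c) and Proposition~\ref{prop:trans},
\[\dim\Omega-\operatorname{rank}\mathcal E=\delta-\codim\Omega=\dim X-\sum_i\codim X_{P_i}.\]
If this number is not zero, then $C(P_1,P_2,P_3)=0$, and $M=0$ by Proposition~\ref{prop:chern}. So assume that it is zero. Then $\codim\Omega=\delta$.

By Kleiman's theorem on $X$, the set $T$ has $C(P_1,P_2,P_3)$ points, and they lie in the three open cells. The group $G^3$ acts transitively on $\mathcal Y$. So $\Omega\cap Z^\circ$ is a finite transverse intersection, contained in $\Omega^\circ$. By Proposition~\ref{prop:trans}, its points are nondegenerate zeros of $s|_\Omega$.

\begin{Lemma}\label{lem:bij}
Sending a triple of flags to $U=K_1+K_2+K_3$ is a bijection $\Omega\cap Z^\circ\to T$.
\end{Lemma}

\begin{proof}
At a point of $\Omega\cap Z^\circ$, the plane $U$ is incident to the three flags, and these lie in the cells $h_iY_{P_i}^\circ$. So $U\in T$ by Lemma~\ref{lem:one}(b). Then $U$ lies in each cell $h_iX_{P_i}^\circ$, and it determines the flags by Lemma~\ref{lem:one}(a). Thus the map is well defined and injective.

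Now let $U\in T$. Lemma~\ref{lem:one}(a) gives three flags incident to $U$, and they form a point of $\Omega\cap Z$. It remains to show that the $K_i$ span $U$. Consider all quadruples made of a plane in $X$ and three incident flags whose spaces $K_i$ do not span it. Failure to span is a proper closed condition on the three subspaces, and the choices of the $J_i$ have constant dimension. So these quadruples form a set of dimension less than $\delta$. Its image in $\mathcal Y$ does not depend on the $h_i$, and is therefore missed by $\Omega$.
\end{proof}

Suppose (\ref{eq:range}) holds. By Proposition~\ref{prop:dim}, $\Omega$ misses $Z\setminus Z^\circ$. Then the zeros of $s|_\Omega$ are exactly the nondegenerate zeros counted in Lemma~\ref{lem:bij}. Therefore
\[C(P_1,P_2,P_3)=\int_\Omega c_{\rm top}(\mathcal E^*)=M,\]
where the last equality is Proposition~\ref{prop:chern}.

It remains to prove the inequality without assuming (\ref{eq:range}). The bundle $\mathcal E^*$ is generated by the sections that come from triples of bilinear forms on $V$, and $s$ is one of these sections. A general such section has only nondegenerate zeros on $\Omega$, so it has exactly $M$ of them. We may choose it as close to $s$ as we like. By the implicit function theorem, it then has a zero near each of the $C(P_1,P_2,P_3)$ nondegenerate zeros of $s|_\Omega$ found above. Hence $C(P_1,P_2,P_3)\leq M$.\qed

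\subsection{Proof of Corollary~\ref{cor:stable}}
Let $N$ grow with the words fixed. Each letter $0$ gives a base row of length $m-O(1)$, each letter $2$ gives a base row of bounded length, and the top of the RYD has bounded size. Since $\dim X=km+O(1)$, the degrees cannot match for large $N$ unless there are $k$ zeros in all. This proves (i).

For (ii), let $k_i$ be the number of $0$'s in $\gamma_i$. Since $m>2d_i$, this is a cut of $P(\gamma_i)$, and its depth is $d_i$. The number $q$ is the position of the last $2$, or $0$ if there is none, and $Q$ is the set of positions of the $1$'s before it. All positions of $0$'s are at most $N/2$. So $\beta_i$ takes the value $1$ on $P'$ and vanishes elsewhere, and $\pi_i(P')=\pi_i$.

The hypothesis on $m$ implies (\ref{eq:range}), so Theorem~\ref{thm:main} gives the stated sum. Neither $\pi_i$, up to trailing fixed points, nor $\Gamma_{ij}$ depends on $N$ or on the form.\qed

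\subsection{Proof of Corollary~\ref{cor:lag}}
Take $k_2=a(P_2)$, $k_3=a(P_3)$ and $k_1=k-k_2-k_3$. By hypothesis $k_1\geq a(P_1)$, so these are cuts. In case (i) we have $d_1=0$ and $d_2,d_3\leq m/2$. In case (ii) we have $m=2$ and $\theta=1$, and each $d_i\leq1$. In both cases (\ref{eq:range}) holds.\qed

\end{document}
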